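\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pm}{\mathbb{P}_m}
\newcommand{\Oh}{\Omega_h}
\newcommand{\Gh}{\Gamma_h}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\Pn}{\Pi^\nabla}
\newcommand{\dn}{\partial_\nu}
\newcommand{\Ah}{\mathcal{A}_h}
\newcommand{\Bh}{\mathcal{B}_h}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Rb}{\mathcal{R}^\partial}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Nn}{\mathscr{N}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[VEM on curved domains with an $O(h)$ gap]{High order VEM on curved domains: stability for every $O(h)$ gap and optimal $L^2$ convergence}
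\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the order $m$ virtual element method for the Poisson equation when a curved domain is replaced by a polytopal one and the Dirichlet condition is corrected following Bramble, Dupont and Thom\'ee. Existing analyses need the distance $\delta$ between the two boundaries to be a small fraction of the mesh size $h$, and they lose half an order in $L^2$ when $\delta\simeq h$. We remove both limitations, on Lipschitz domains in two and three dimensions. If the correction is computed from a projection on a patch of elements, the method is stable and optimal in the energy norm for $\delta\le Mh$, with $M$ arbitrary. For smooth solutions its $L^2$ error is $O(h^{m+1})$; a factor $|\log h|^{1/2}$ remains only for $m=1$ on rough domains. The $L^2$ bound also holds for the unmodified method and for the shifted boundary method, under the usual smallness condition. Examples show that the unmodified method can be singular without that condition, and that the range of $\delta$ and the Sobolev exponents in our estimates are sharp.
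\end{abstract}

\maketitle

\section{Introduction}

The virtual element method (VEM) \cite{basic,enhanced} is a Galerkin type discretization of arbitrary order $m$ on polygonal and polyhedral meshes. Its shape functions are never evaluated: the discrete forms are assembled from polynomial projections that the degrees of freedom determine. When the physical domain $\Omega$ is curved, high order accuracy can be kept either by curving the elements \cite{curved}, or by working on a polytopal domain $\Oh$ and correcting the boundary condition by Taylor extrapolation. The second idea is due to Bramble, Dupont and Thom\'ee \cite{BDT}. It also underlies the cut method of \cite{BHL} and the shifted boundary method (SBM) \cite{MS,ACS1,ACS2}.

Bertoluzza, Pennacchio and Prada \cite{BPP19} brought this correction to the VEM. They proved an optimal energy estimate for smooth convex planar domains, with a gap $\delta=O(h^2)$ between $\partial\Oh$ and $\partial\Omega$. Later work \cite{BPP22,HLW,BMPP,BMP} treats non convex and three dimensional domains and unfitted meshes. To our knowledge two limitations have remained, for the VEM as well as for the SBM.

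First, stability is known only for $\delta\le\tau h$, with a small $\tau$ that tends to zero as $m$ grows \cite{BPP22,BMPP,BMP}. A domain cut out of a background grid has $\delta\simeq h$ and need not satisfy this, as is also pointed out for the related condition in \cite{CLS}. In \cite{BMPP} the condition is enforced by agglomerating the mesh, which coarsens the discrete space.

Second, for $\delta\simeq h$ the known $L^2$ bound is $O(h^{m+1/2})$, while computations show $O(h^{m+1})$ \cite{ACS1,CLS,HLW}. Atallah, Canuto and Scovazzi \cite{ACS1} asked whether this loss is real. Optimal $L^2$ bounds are available for thinner gaps \cite{BDT,BHL}, and for methods that integrate, exactly or approximately, over the gap \cite{YX,gap}.

Here we address both points. We change one ingredient of \cite{BPP19}: the polynomial that is extrapolated is the projection of the discrete solution on a patch of size $H\simeq h$, instead of a single element. The mesh, the space and the unknowns stay the same. The method is stable as soon as $\delta^2(h+\delta)\le\tau h^2H$, which can be arranged for any bound on $\delta/h$. For $\Omega$ Lipschitz, $\Oh\subset\Omega$ and extrapolation of order $m$, we obtain
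\[
|u-u_h|_{1,\Oh}\lesssim h^m\|u\|_{m+1,\Omega},\qquad
\|u-u_h\|_{0,\Oh}\lesssim \ell_h\,h^{m+1}\|u\|_{X},
\]
where $X$ is $W^{m+1,\infty}(\Omega)$ or the Besov space $B^{m+3/2}_{2,1}(\Omega)$. The factor $\ell_h$ equals $1$ if $m\ge2$, or if $\Omega$ is convex, $C^{1,1}$ or polyhedral, and is $(1+|\log h|)^{1/2}$ at worst. The case $\Oh\not\subset\Omega$ is covered too. Single element patches are allowed, so the $L^2$ estimate applies to the method of \cite{BPP19} and to the SBM as they stand. The question in \cite{ACS1} then has two answers. For smooth solutions there is no loss. In terms of $\|u\|_{m+1,\Omega}$, the loss is unavoidable when $\delta\simeq h$ for every method that ignores the load in the gap.

Some of the ideas have precedents. A second, coarser scale is used to gain stability in \cite{BMPP} and, for finite differences, in \cite{FD}. For fitted finite elements, trading half a derivative of $u$ for a smaller error near the boundary is the theme of \cite{HMW}, distance weights are used in \cite{LM}, and weighted norm techniques go back to Natterer and Nitsche, see \cite{Nat}. The main new tool is the projection in Lemma \ref{lem:aux}, which is defined by adding a large Hardy potential to the bilinear form. It localizes the error without using any regularity of $\partial\Omega$ or $\partial\Oh$ beyond the Lipschitz character of $\Omega$.

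Section \ref{sec:nitsche} recalls Nitsche's method for the VEM. Section \ref{sec:curved} introduces the corrected method and proves stability and the energy estimate. Section \ref{sec:L2} contains the $L^2$ estimate, and Section \ref{sec:tests} three analytical test cases on sharpness. We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ for $A\lesssim B\lesssim A$. The constant may depend on $\Omega$, on $m$, on the mesh regularity, on the VEM stabilization and on the parameters $\gamma,\kappa,L$ introduced below, but not on $h$, $\delta$ or $u$.

\section{Nitsche's method for virtual elements}\label{sec:nitsche}

Let $d\in\{2,3\}$ and $0<h\le1$. Let $\Oh\subset\R^d$ be a bounded polytopal open set with boundary $\Gh$, outer normal $\nu$ and a conforming tessellation $\Th$. For $d=2$, ``face'' means edge. The letter $F$ always denotes a face on $\Gh$, and $K_F$ is the element it belongs to. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and the norm of $L^2(\Oh)$, and $\langle\cdot,\cdot\rangle$ for the product of $L^2(\Gh)$.

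\begin{assumption}\label{ass:mesh}
There is $\alpha_0>0$ such that every $K\in\Th$ has diameter at most $h$ and is star-shaped with respect to a ball of radius $\alpha_0h$, and its vertices are at least $\alpha_0h$ apart. If $d=3$, each face is star-shaped with respect to a disc of radius $\alpha_0h$.
\end{assumption}

Then $|\partial K|\lesssim h^{-1}|K|$. The Bramble--Hilbert lemma and the polynomial inverse inequalities hold uniformly on the elements, and so does the trace inequality
\begin{equation}\label{trace}
\|\phi\|_{0,\partial K}\lesssim h^{-1/2}\|\phi\|_{0,K}+h^{1/2}|\phi|_{1,K}.
\end{equation}

Let $V_h\subset H^1(\Oh)$ be the virtual element space of order $m\ge1$: plain \cite{basic} or enhanced \cite{enhanced} if $d=2$, enhanced if $d=3$. Its local spaces contain $\Pm$. Its degrees of freedom $\chi_i$ are point values and scaled moments. Each is attached to a vertex, an edge, a face or an element, in which we fix a point $x_i$. Let $I_K$ and $I_F$ index those attached to $\overline K$ and $\overline F$, and let $\phi_I\in V_h$ have the same degrees of freedom as $\phi$. We use the following known bounds (\cite{CH} for polygons, \cite{HY} for polyhedra). For $v\in V_h$ and $2\le j\le m+1$,
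\begin{gather}
\|v\|_{0,K}^2\simeq h^d\sum_{i\in I_K}\chi_i(v)^2,\qquad
\|v\|_{0,F}^2\simeq h^{d-1}\sum_{i\in I_F}\chi_i(v)^2,\qquad
|v|_{1,K}\lesssim h^{-1}\|v\|_{0,K},\label{dofs}\\
\|\phi-\phi_I\|_{0,K}+h|\phi-\phi_I|_{1,K}\lesssim h^j|\phi|_{j,K}.\label{interp}
\end{gather}

Let $a^K(\phi,\psi)=\int_K\nabla\phi\cdot\nabla\psi$ and $a=\sum_Ka^K$. Let $\Pn$ be the elementwise $a^K$-orthogonal projection onto $\Pm$; only its gradient will matter. The discrete form $a_h=\sum_Ka_h^K$ is symmetric and satisfies
\begin{equation}\label{ah}
a_h^K(v,v)\simeq|v|_{1,K}^2,\qquad a_h^K(v,p)=a^K(v,p)\qquad\forall v\in V_h,\ p\in\Pm.
\end{equation}
The load is discretized as $(f,Qv)$. Here $Q$ is either the identity, as in \cite{BPP19}, or the elementwise $L^2$ projection onto $\Pm$, which is computable on the enhanced space. Nothing else about $V_h$ and $a_h$ is needed. In particular, all that follows applies to Lagrange elements on simplices, with $a_h=a$.

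Nitsche's form \cite{Nitsche,BPP19} and the associated norm are
\begin{gather*}
\Bh(w,v)=a_h(w,v)-\langle\dn\Pn w,v\rangle-\langle w,\dn\Pn v\rangle+\gamma h^{-1}\langle w,v\rangle,\\
\tn{v}^2=|v|_{1,\Oh}^2+h^{-1}\|v\|_{0,\Gh}^2 .
\end{gather*}

\begin{lemma}\label{lem:nitsche}
There are $\gamma_0\ge1$ and $c_0>0$, independent of $h$ and $\gamma$, such that for $\gamma\ge\gamma_0$
\[
\Bh(v,v)\ge c_0\big(|v|_{1,\Oh}^2+\gamma h^{-1}\|v\|_{0,\Gh}^2\big)\qquad\forall v\in V_h.
\]
\end{lemma}

\begin{proof}
The polynomial inverse inequality gives
\begin{equation}\label{flux}
\|\nabla\Pn\phi\|_{0,F}\lesssim h^{-1/2}|\phi|_{1,K_F}\qquad\forall\phi\in H^1(K_F).
\end{equation}
Combine this with \eqref{ah} and Young's inequality.
\end{proof}

We also need two consistency bounds. Fix an integer $s$ with $2\le s\le m+1$, and $u\in H^s(\R^d)$. For $w,v\in V_h$ and $z\in H^2(K)$ set
\begin{gather*}
\Res(w;v)=a_h(w,v)-a(u,v)-(\Delta u,v-Qv),\\
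\eta_K(w)=|u-w|_{1,K}+h^{s-1}|u|_{s,K},\qquad
A_K(z)=|z-z_I|_{1,K}+\inf_{q\in\Pm}|z-q|_{1,K}.
\end{gather*}
Note that $A_K$ is a seminorm and that $A_K(z)\lesssim h^{j-1}|z|_{j,K}$ for $2\le j\le m+1$.

\begin{lemma}\label{lem:volume}
For $w,v\in V_h$ and $z\in H^2_{\rm loc}(\R^d)$,
\begin{align}
|\Res(u_I;v)|&\lesssim\sum_Kh^{s-1}|u|_{s,K}|v|_{1,K},\label{vol1}\\
|a(u-w,z)+\Res(w;z_I)|&\lesssim\sum_K\eta_K(w)A_K(z).\label{vol2}
\end{align}
\end{lemma}

\begin{proof}
On $K$ choose $p\in\Pm$ with $|u-p|_{j,K}\lesssim h^{s-j}|u|_{s,K}$ for $j=1,2$. For every $q\in\Pm$,
\begin{gather*}
|(a_h^K-a^K)(w,v)|=|(a_h^K-a^K)(w-p,v-q)|\lesssim\eta_K(w)|v-q|_{1,K},\\
\Big|\int_K\Delta u\,(v-Qv)\Big|=\Big|\int_K\Delta(u-p)(v-Qv)\Big|\lesssim h^{s-1}|u|_{s,K}|v-q|_{1,K}.
\end{gather*}
Hence $|a(u-w,v)+\Res(w;v)|\lesssim\sum_K\eta_K(w)\inf_q|v-q|_{1,K}$. Taking $w=u_I$ gives \eqref{vol1}. Taking $v=z_I$ and adding $a(u-w,z-z_I)$ gives \eqref{vol2}.
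\end{proof}

\section{The virtual element method on curved Lipschitz domains}\label{sec:curved}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and consider
\begin{equation}\label{pb}
-\Delta u=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\Gamma=\partial\Omega .
\end{equation}
We assume $u\in H^s(\Omega)$ for an integer $2\le s\le m+1$, and extend $u$ to $\R^d$ by Stein's operator followed by a fixed cutoff. Since $d\le3$, $u$ is continuous. If $\Oh\not\subset\Omega$, then $f$ stands for some $L^2$ extension of the load to $\Oh$.

\subsection{The approximating domain}
Set $\rho(x)=\operatorname{dist}(x,\Gamma)$ and $S_t=\{x\in\R^d:\rho(x)<t\}$. If a function is defined only on $\Oh$ or on $\Omega$, its norms over $S_t$ are taken over the intersection. Since $\Gamma$ is Lipschitz, we have the standard bounds
\begin{equation}\label{strip}
|S_t\cap B(y,r)|\lesssim t\,r^{d-1}\quad(t\le r),\qquad
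\|\phi\|_{0,S_t}^2\lesssim t\,\|\phi\|_{0,\R^d}\|\phi\|_{1,\R^d}.
\end{equation}
We measure how much $D^ju$ concentrates near $\Gamma$ by
\[
[u]_j=\sup_{t\ge h}\,t^{-1/2}|u|_{j,S_t}.
\]
Recall that $B^{1/2}_{2,1}=(L^2,H^1)_{1/2,1}$. The definition and \eqref{strip} then give
\begin{equation}\label{bracket}
[u]_j\lesssim\min\big\{h^{-1/2}\|u\|_{j,\Omega},\ \|u\|_{W^{j,\infty}(\Omega)},\ \|u\|_{B^{j+1/2}_{2,1}(\Omega)}\big\}.
\end{equation}

\begin{assumption}\label{ass:geo}
There are $\delta\ge0$, $\kappa>0$, $L\ge1$ and $H$, with $\max\{h,\delta\}\le H\le Lh$, such that:
\begin{enumerate}[(i)]
\item $\rho\le\delta$ on $(\Omega\setminus\Oh)\cup(\Oh\setminus\Omega)$, and a measurable map $x\mapsto x^\star$ from $\Gh$ to $\Gamma$ is given with $|x^\star-x|\le\delta$;
\item for each $F$, a point $x_F\in F$ and a union of elements $\omega_F$ are given, such that $\omega_F$ lies in $\overline B(x_F,H)$ and contains a ball of radius $\kappa H$.
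\end{enumerate}
\end{assumption}

We set $B_F=B(x_F,3H)$ and $S=S_{4Lh}$. The ball $B_F$ lies in $S$ and contains $K_F$, $\omega_F$ and the points $x^\star$, $x\in F$. The overlap of these balls is bounded in terms of $L$ and $\alpha_0$.

\begin{lemma}\label{lem:hardy}
For $v\in V_h$ we have
\begin{equation}\label{hardy}
\|(\rho+h)^{-1}v\|\lesssim\tn v .
\end{equation}
If $z\in H^1_0(\Omega)$ and $\psi=-\Delta z\in L^2(\Omega)$, then for all $t>0$
\begin{equation}\label{savare}
|z|_{1,S_t}+t^{-1}\|z\|_{0,S_t}\lesssim t^{1/2}\|\psi\|_{0,\Omega}.
\end{equation}
\end{lemma}

\begin{proof}
We use a fixed partition of unity near $\Gamma$. Around the support of each of its members $\vartheta$, in suitable coordinates, $\Omega$ coincides with $U=\{x_d<\varphi(x')\}$, $\varphi$ Lipschitz, and $\rho\simeq|x_d-\varphi(x')|$.

Write $v=v^0+v^\partial$, where $v^\partial$ keeps only the degrees of freedom on $\Gh$. By \eqref{dofs},
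\[
h^{-1}\|v^\partial\|+|v^\partial|_{1,\Oh}\lesssim h^{-1/2}\|v\|_{0,\Gh}.
\]
Extended by zero, $v^0$ belongs to $H^1(\R^d)$, and $\|v^0\|\lesssim|v^0|_{1,\Oh}$. This suffices away from $\Gamma$, and also when $h$ is bounded from below. For small $h$, the function $\vartheta v^0$ vanishes for $x_d>\varphi+Ch$, and $\varphi+Ch-x_d\lesssim\rho+h$. Hardy's inequality on vertical lines gives $\|(\rho+h)^{-1}\vartheta v^0\|\lesssim|v^0|_{1,\Oh}$. This proves \eqref{hardy}.

For \eqref{savare} we use a translation argument in the spirit of Savar\'e \cite{Sav}. For $t$ bounded from below the energy estimate suffices, so let $t$ be small. The function $y=\vartheta z\in H^1_0(U)$ solves $-\Delta y=\Psi$ in $U$, with $\|\Psi\|_{0,U}+|y|_{1,U}\lesssim\|\psi\|_{0,\Omega}$. Extend $y$ by zero and let $y_t=y(\cdot+te_d)\in H^1_0(U)$. Since $|y_t|_{1,U}=|y|_{1,U}$,
\[
|y-y_t|_{1,U}^2=2\int_U\nabla y\cdot\nabla(y-y_t)=2\int_U\Psi(y-y_t)\le2t\|\Psi\|_{0,U}|y|_{1,U}.
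\]
On $U_t=\{\varphi-t<x_d<\varphi\}$ we have $y_t=0$, so $|y|_{1,U_t}^2\lesssim t\|\psi\|^2_{0,\Omega}$. Integrating along vertical segments gives $\|y\|_{0,U_t}\le t|y|_{1,U_t}$. Replace $t$ by $Ct$ and sum over $\vartheta$.
\end{proof}

\subsection{The projection method with a patchwise correction}
For $\phi\in H^1(\Oh)$ define $\Pi_F\phi\in\Pm$, up to a constant, by
\[
\int_{\omega_F}\nabla\Pi_F\phi\cdot\nabla q=\int_{\omega_F}\nabla\phi\cdot\nabla q\qquad\forall q\in\Pm .
\]
The right hand side equals $\sum_{K\subset\omega_F}a^K(\Pn\phi,q)$, so it is computable on $V_h$. For $0\le k\le m$ and $x\in F$ let
\[
\Cc_k\phi(x)=\sum_{j=1}^k\frac1{j!}\,D^j(\Pi_F\phi)(x)[x^\star-x]^j ,
\]
with $\Cc_0=0$. In particular $\Cc_m\phi(x)=\Pi_F\phi(x^\star)-\Pi_F\phi(x)$. Fix $0\le k,\hat k\le m$, set $g^\star(x)=g(x^\star)$, and define
\begin{gather*}
\Nn v=\dn\Pn v-\gamma h^{-1}(v+\Cc_{\hat k}v),\\
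\Ah(w,v)=a_h(w,v)-\langle\dn\Pn w,v\rangle-\langle w+\Cc_kw,\Nn v\rangle .
\end{gather*}
The discrete problem is to find $u_h\in V_h$ such that
\begin{equation}\label{method}
\Ah(u_h,v)=(f,Qv)-\langle g^\star,\Nn v\rangle\qquad\forall v\in V_h.
\end{equation}
With $\omega_F=K_F$, $\hat k=0$, $k=\lfloor m/2\rfloor$ and $x^\star-x$ parallel to $\nu$, this is the method of \cite{BPP19}. With Lagrange elements, $\omega_F=K_F$, $k=m$ and $\hat k=1$, it is the SBM of \cite{ACS1,ACS2}, with a constant penalty coefficient. Stability is governed by
\[
\varepsilon=\frac{\delta^2(h+\delta)}{h^2H}.
\]

\begin{lemma}\label{lem:stab}
There is $C_1$, independent of $h,\delta,H,L$ and $\gamma$, such that for $0\le j\le m$
\begin{equation}\label{corr}
h^{-1}\|\Cc_j\phi\|_{0,\Gh}^2\le C_1\varepsilon\,|\phi|_{1,S}^2\qquad\forall\phi\in H^1(\Oh).
\end{equation}
Moreover, for $\gamma\ge\gamma_0$ there is $\tau\in(0,1]$, independent of $h,\delta,H$ and $L$, such that $\varepsilon\le\tau$ implies
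\begin{equation}\label{coer}
\Ah(v,v)\ge\tfrac12c_0\tn v^2,\qquad\|\Nn v\|_{0,\Gh}\lesssim h^{-1/2}\tn v\qquad\forall v\in V_h.
\end{equation}
\end{lemma}

\begin{proof}
No constant in this proof depends on $L$. The patch $\omega_F\subset B_F$ contains a ball of radius $\kappa H$. By scaling and equivalence of norms on $\Pm$,
\[
\|D^i\Pi_F\phi\|_{L^\infty(B_F)}\lesssim H^{1-i-d/2}|\Pi_F\phi|_{1,\omega_F}\le H^{1-i-d/2}|\phi|_{1,\omega_F},\qquad i\ge1 .
\]
Since $\delta\le H$, it follows that
\begin{equation}\label{point}
\|\Cc_j\phi\|_{L^\infty(F)}\lesssim\delta H^{-d/2}|\phi|_{1,\omega_F}.
\end{equation}
If $y\in\omega_F$, then $K_F$ lies, up to a null set, in $B(y,2H)\cap S_{\delta+h}$. By \eqref{strip} and $|\partial K|\lesssim h^{-1}|K|$,
\[
\sum_{F:\,y\in\omega_F}|F|\lesssim h^{-1}(h+\delta)H^{d-1}.
\]
Squaring \eqref{point}, multiplying by $h^{-1}|F|$ and summing over $F$ gives \eqref{corr}.

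If $\varepsilon\le1$, the bound on $\Nn$ follows from \eqref{flux} and \eqref{corr}. Furthermore
\[
\Ah(v,v)=\Bh(v,v)+\gamma h^{-1}\langle v,\Cc_{\hat k}v\rangle-\langle\Cc_kv,\Nn v\rangle\ge\big(c_0-C\gamma\sqrt\varepsilon\big)\tn v^2 ,
\]
and it remains to choose $\tau$ small enough.
\end{proof}

From now on we assume $\gamma\ge\gamma_0$ and $\varepsilon\le\tau$. Then \eqref{method} has a unique solution. Green's formula $a(u,v)=-(\Delta u,v)+\langle\dn u,v\rangle$ yields the error equation
\begin{equation}\label{erreq}
\Ah(w-u_h,v)=\Res(w;v)+\Rb(w;v)\qquad\forall w,v\in V_h,
\end{equation}
where
\[
\Rb(w;v)=\langle\dn(u-\Pn w),v\rangle-\langle w+\Cc_kw-g^\star,\Nn v\rangle-(f+\Delta u,Qv).
\]
To bound this term we set
\begin{equation}\label{defG}
\|\phi\|_*=|\phi|_{1,S}+h^{-1}\|\phi\|_{0,S},\qquad
G=\delta^{k+1}[u]_{k+1}+h^{3/2}\|f+\Delta u\|,
\end{equation}
where the first term of $G$ is omitted if $k\ge s-1$. Thus $G=0$ if $k=m$ and $\Oh\subset\Omega$.

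\begin{lemma}\label{lem:boundary}
For $w,v\in V_h$,
\[
|\Rb(w;v)|\lesssim\big(\|u-w\|_*+h^{s-1}|u|_{s,S}+h^{-1/2}G\big)\tn v .
\]
If $v$ vanishes on all elements that meet $S$, then $\Rb(w;v)=0$.
\end{lemma}

\begin{proof}
The second claim holds because $f+\Delta u=0$ in $\Omega$ and $\omega_F\subset S$. For the first, the Bramble--Hilbert lemma and the embedding $H^2\subset C^0$ provide, for each $F$, a polynomial $p\in\mathbb{P}_{s-1}$ with
\[
h^{d/2}\|u-p\|_{L^\infty(B_F)}+\sum_{j=0}^sh^j|u-p|_{j,B_F}\lesssim h^s|u|_{s,B_F}.
\]
Write $u-\Pn w=(u-p)+\Pn(p-w)$, up to a constant. By \eqref{trace} and \eqref{flux},
\begin{equation}\label{gradF}
\|\nabla(u-\Pn w)\|_{0,F}\lesssim h^{-1/2}\big(|u-w|_{1,K_F}+h^{s-1}|u|_{s,B_F}\big).
\end{equation}
This bounds the first term of $\Rb$.

Next, $p(x)+\Cc_mp(x)=p(x^\star)$ on $F$. Hence
\[
w+\Cc_kw-g^\star=\underbrace{(1+\Cc_k)(w-u)}_{E_1}
+\underbrace{(1+\Cc_k)(u-p)-(u-p)(x^\star)}_{E_2}
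+\underbrace{(\Cc_k-\Cc_m)p}_{E_3}.
\]
By \eqref{trace} and \eqref{corr}, $\|E_1\|_{0,\Gh}\lesssim h^{1/2}\|u-w\|_*$. By \eqref{point}, $\|E_2\|_{0,F}\lesssim h^{s-1/2}|u|_{s,B_F}$. If $k\ge s-1$, then $E_3=0$. Otherwise, inverse inequalities on $B_F$ give
\[
\|E_3\|_{0,F}\lesssim\delta^{k+1}h^{-1/2}|p|_{k+1,B_F}\lesssim\delta^{k+1}h^{-1/2}|u|_{k+1,B_F}+h^{s-1/2}|u|_{s,B_F}.
\]
Summing over $F$, and using $h^{-1/2}|u|_{k+1,S}\lesssim[u]_{k+1}$ and \eqref{coer}, we bound the second term of $\Rb$.

Finally, the elements on which $f+\Delta u\ne0$ lie in $S$. So the third term is at most $\|f+\Delta u\|\,\|v\|_{0,S}$, and $\|v\|_{0,S}\lesssim h\tn v$ by \eqref{hardy}.
\end{proof}

\begin{theorem}\label{thm:energy}
Let Assumptions \ref{ass:mesh} and \ref{ass:geo} hold, with $\gamma\ge\gamma_0$ and $\delta^2(h+\delta)\le\tau h^2H$. If $u\in H^s(\Omega)$ for an integer $2\le s\le m+1$, then
\[
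\tn{u-u_h}\lesssim h^{s-1}\|u\|_{s,\Omega}+h^{-1/2}G .
\]
\end{theorem}

\begin{proof}
By \eqref{interp} and \eqref{trace}, $\tn{u-u_I}+\|u-u_I\|_*\lesssim h^{s-1}\|u\|_{s,\Omega}$. Take $w=u_I$ and $v=u_I-u_h$ in \eqref{erreq}, and apply \eqref{coer}, \eqref{vol1} and Lemma \ref{lem:boundary}.
\end{proof}

For $\omega_F=K_F$ and $H=h$, the hypothesis is the familiar one that $\delta/h$ is small. Larger patches remove it.

\begin{corollary}\label{cor:anyM}
Let $M>0$ be arbitrary and $\gamma\ge\gamma_0$. There are $L$ and $h_0>0$ with the following property. Suppose that Assumptions \ref{ass:mesh} and \ref{ass:geo}(i) hold with $\delta\le Mh$ and $h\le h_0$. Set $H=Lh$, and let $\omega_F$ be the union of the elements contained in $\overline B(x_F,H)$. Then all the geometric hypotheses of Theorem \ref{thm:energy} hold.
\end{corollary}

\begin{proof}
Since $\Omega$ is Lipschitz, there are $c\in(0,1)$ and $r_0>0$ such that $\Omega\cap B(y,r)$ contains a ball of radius $cr$ whenever $y\in\Gamma$ and $r\le r_0$. Let $\kappa=c/4$, which fixes $\tau$. Choose
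\[
L>\max\{4(1+M)/c,\ M^2(1+M)/\tau\},\qquad h_0=2r_0/L .
\]
Then $\varepsilon\le\tau$ and $\kappa H>\max\{h,\delta\}$. Taking $y=x_F^\star$ and $r=H/2$, we find a ball of radius $2\kappa H$ in $\Omega\cap B(x_F,H)$. On the concentric ball of radius $\kappa H$ we have $\rho>\delta$, so this smaller ball lies in $\Oh$. Every element that meets it lies in the larger ball, hence in $\omega_F$.
\end{proof}

Each of these patches has a number of elements bounded independently of $h$.

\begin{remark}\label{rem:ext}
The inclusion $\Oh\subset\Omega$ is not needed for optimal rates. Suppose that the extended load is in $H^{s-2}(\R^d)$. Then $\phi=f+\Delta u$ is in $H^{s-2}(\R^d)$ and vanishes in $\Omega$. Cover $\{\rho\le\delta\}$, with bounded overlap, by balls of radius $3Lh$ centred on $\Gamma$. Each contains a ball of radius $\gtrsim h$ inside $\Omega$, on which the averaged Taylor polynomial of $\phi$ is zero. Hence $\|\phi\|\lesssim h^{s-2}|\phi|_{s-2,S}$. The second term of $G$ is therefore $\lesssim h^{s-1/2}|\phi|_{s-2,S}\lesssim h^s([f]_{s-2}+[u]_s)$.
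\end{remark}

\section{The error in the $L^2$ norm}\label{sec:L2}

Fix $\lambda\in[3/2,2]$ such that
\begin{equation}\label{shift}
\|z\|_{\lambda,\Omega}\lesssim\|\Delta z\|_{0,\Omega}\qquad\text{for all $z\in H^1_0(\Omega)$ with $\Delta z\in L^2(\Omega)$}.
\end{equation}
The value $\lambda=3/2$ is admissible for every bounded Lipschitz domain \cite[Theorem B]{JK}. One can take $\lambda=2$ if $\Omega$ is convex or $C^{1,1}$ \cite{Gri}, and some $\lambda>3/2$ if $\Omega$ is a Lipschitz polygon or polyhedron \cite{Dauge}. We set
\[
\ell_h=\begin{cases}1&\text{if $m\ge2$ or $\lambda>3/2$},\\ (1+|\log h|)^{1/2}&\text{otherwise.}\end{cases}
\]

The standard duality argument loses $h^{1/2}$ because it bounds the error in the strip $S$ by the global energy error. We will show that the error in $S$ is smaller by exactly this factor. To do so we replace $u_I$ by a function whose residual is of higher order and whose error is still local.

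\begin{lemma}\label{lem:aux}
Let $E=h^{s-1/2}[u]_s$. There is $u_R\in V_h$ such that, for all $t\ge h$ and $v\in V_h$,
\[
|u-u_R|_{1,S_t}\lesssim(t/h)^{1/2}E,\qquad
\|(\rho+h)^{-1}(u-u_R)\|\lesssim E,\qquad
|\Res(u_R;v)|\lesssim E\,\tn v .
\]
\end{lemma}

\begin{proof}
Let $\sigma=\rho+\theta h$, and let $w\in V_h$ solve the positive definite problem
\begin{equation}\label{auxpb}
a_h(w,v)+\Lambda(\sigma^{-2}w,v)=-\Res(u_I;v)\qquad\forall v\in V_h .
\end{equation}
The constants $\theta,\Lambda\ge1$ are fixed in Step 1. We set $u_R=u_I+w$ and $e_R=u-u_R$, so that
\begin{equation}\label{resR}
\Res(u_R;v)=-\Lambda(\sigma^{-2}w,v)\qquad\forall v\in V_h.
\end{equation}

\emph{Step 1: a weighted energy estimate.} Let $t\ge\theta h$ and $\mu=(\rho+t)^{-2}$. Let $\mu_K$ and $\sigma_K$ be the values of $\mu$ and $\sigma$ at a point of $K$. Since $\rho$ is $1$-Lipschitz, on $\overline K$ we have $\sigma\simeq\sigma_K$, $\mu\simeq\mu_K$ and $|\mu-\mu_K|\le3\mu_Kh/\sigma_K$, with absolute constants.

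Define $v\in V_h$ by $\chi_i(v)=\mu(x_i)\chi_i(w)$. On $K$ write $v=\mu_Kw+v'$. By \eqref{dofs},
\[
\|v'\|_{0,K}+h|v'|_{1,K}\lesssim\mu_K\,h\,\sigma_K^{-1}\|w\|_{0,K}.
\]
Put $X_K=|w|_{1,K}$ and $Y_K=\|\sigma^{-1}w\|_{0,K}$. Using \eqref{ah} and $h/\sigma_K\le1/\theta$, we get
\[
a_h^K(w,v)+\Lambda\int_K\sigma^{-2}wv\ge\mu_K\big(cX_K^2+\Lambda Y_K^2-CX_KY_K-C\Lambda\theta^{-1}Y_K^2\big),
\]
where $c,C>0$ do not depend on $\theta$, $\Lambda$ or $t$. Fix $\theta\ge2C$, and then $\Lambda$ so large that the right hand side is $\gtrsim\mu_K(X_K^2+Y_K^2)$. We also have $|v|_{1,K}\lesssim\mu_K(X_K+Y_K)$. Thus \eqref{auxpb}, \eqref{vol1} and the Cauchy--Schwarz inequality give
\[
\sum_K\mu_K(X_K^2+Y_K^2)\lesssim h^{2s-2}\|(\rho+t)^{-1}D^su\|^2 .
\]
By \eqref{interp} and $\sigma\ge h$, the same bound holds with $u-u_I$ in place of $w$. A dyadic decomposition shows that
\begin{equation}\label{dyadic}
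\|(\rho+t)^{-1}D^su\|^2\lesssim\sum_{j\ge0}(2^jt)^{-2}|u|_{s,S_{2^jt}}^2\lesssim t^{-1}[u]_s^2 .
\end{equation}
Therefore, for $\phi=w$ and for $\phi=e_R$,
\begin{equation}\label{agmon}
\|(\rho+t)^{-1}\nabla\phi\|+\|(\rho+t)^{-1}\sigma^{-1}\phi\|\lesssim(th)^{-1/2}E .
\end{equation}
This proves the first claim for $t\ge\theta h$, and by monotonicity for all $t\ge h$. Taking $t=\theta h$ in \eqref{agmon} and \eqref{dyadic} we obtain
\begin{equation}\label{step1}
h\|\sigma^{-1}\nabla e_R\|+h\|\sigma^{-2}e_R\|+h\|\sigma^{-2}w\|+h^s\|\sigma^{-1}D^su\|\lesssim E .
\end{equation}
In particular $\|\sigma^{-1}(u-u_I)\|\lesssim E$. Since $\sigma\simeq h$ on $S$, we also have $\|e_R\|_{0,\Gh}\lesssim h^{1/2}\|e_R\|_*\lesssim h^{1/2}E$.

\emph{Step 2: duality in the whole space.} Let $W=\|\sigma^{-1}w\|$ and extend $w$ by zero. By the Lax--Milgram lemma there is $z$ with
\[
-\Delta z+\Lambda\sigma^{-2}z=\sigma^{-2}w\ \text{ in }\R^d,\qquad|z|_{1,\R^d}+\|\sigma^{-1}z\|_{0,\R^d}\lesssim W .
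\]
The equation gives $\|\sigma\Delta z\|_{0,\R^d}\lesssim W$. On the ball $B=B(y,\sigma(y)/4)$, interior regularity gives
\[
\|\sigma D^2z\|_{0,B}\lesssim\|\sigma\Delta z\|_{0,2B}+|z|_{1,2B}.
\]
As $\sigma$ is $1$-Lipschitz, $\R^d$ is covered by such balls whose doubles have bounded overlap. Hence $\|\sigma D^2z\|_{0,\R^d}\lesssim W$, and $\|\nabla z\|_{0,\Gh}\lesssim h^{-1/2}W$ by \eqref{trace}.

Now $W^2=-(w,\Delta z)+\Lambda(\sigma^{-2}w,z)$. Insert $w=(u-u_I)-e_R$ in the first term, integrate by parts, and use \eqref{resR} with $v=z_I$:
\[
W^2=-(u-u_I,\Delta z)+\langle e_R,\dn z\rangle+\Lambda(\sigma^{-2}w,z-z_I)-\big[a(e_R,z)+\Res(u_R;z_I)\big].
\]
The first two terms are $\lesssim EW$ by the bounds just listed. The third is $\lesssim h^{-1}E\,h^2|z|_{2,\Oh}\lesssim EW$. By \eqref{vol2} and \eqref{step1}, the bracket is bounded by a constant times
\[
\sum_K\eta_K(u_R)\,h|z|_{2,K}\lesssim\big(h\|\sigma^{-1}\nabla e_R\|+h^s\|\sigma^{-1}D^su\|\big)\|\sigma D^2z\|\lesssim EW .
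\]
Thus $W\lesssim E$. Since $\sigma\simeq\rho+h$, this proves the second claim. The third follows from \eqref{resR} and \eqref{hardy}.
\end{proof}

\begin{theorem}\label{thm:L2}
Under the hypotheses of Theorem \ref{thm:energy}, set $\Ee=h^s[u]_s+G$. Then, for all $t\ge h$,
\begin{equation}\label{local}
\|(\rho+h)^{-1}(u-u_h)\|\lesssim h^{-1/2}\Ee,\qquad|u-u_h|_{1,S_t}\lesssim t^{1/2}h^{-1}\Ee ,
\end{equation}
and
\begin{equation}\label{L2}
\|u-u_h\|_{0,\Oh}\lesssim\ell_h\,\Ee .
\end{equation}
\end{theorem}

\begin{proof}
Lemma \ref{lem:aux} gives $\|u-u_R\|_*+h^{s-1}|u|_{s,S}\lesssim E$. Take $w=u_R$ and $v=u_R-u_h$ in \eqref{erreq}. By \eqref{coer} and Lemmas \ref{lem:boundary} and \ref{lem:aux},
\[
\tn{u_R-u_h}\lesssim E+h^{-1/2}G=h^{-1/2}\Ee .
\]
Together with Lemma \ref{lem:aux} and \eqref{hardy}, this proves \eqref{local}. Write $e=u-u_h$ and $\eta_K=\eta_K(u_h)$. We deduce that
\begin{equation}\label{eta}
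\Big(\sum_{K\subset S_t}\eta_K^2\Big)^{1/2}\lesssim t^{1/2}h^{-1}\Ee\quad(t\ge h),\qquad
\Big(\sum_K\eta_K^2\Big)^{1/2}\lesssim h^{-1}\Ee .
\end{equation}

\emph{The dual problem.} Let $\psi=e$ on $\Omega\cap\Oh$ and $\psi=0$ elsewhere. Let $z\in H^1_0(\Omega)$ solve $-\Delta z=\psi$. Set $t_j=2^j\cdot5Lh$. Choose $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$, $\zeta=0$ on $S_{t_0}$, $\zeta=1$ on $\Omega\setminus S_{t_1}$, and $|D^i\zeta|\lesssim h^{-i}$ for $i=1,2$. Then $\zeta z\in H^2(\R^d)$ has compact support in $\Oh$, and
\[
\|e\|^2=(e,(1-\zeta)e)+(e,2\nabla\zeta\cdot\nabla z+z\Delta\zeta)+a(e,\zeta z).
\]
The first two integrands are supported in the closure of $S_{t_1}$. We have $\|e\|_{0,S_{t_1}}\lesssim h^{1/2}\Ee$ by \eqref{local}, and $h^{-1}|z|_{1,S_{t_1}}+h^{-2}\|z\|_{0,S_{t_1}}\lesssim h^{-1/2}\|e\|$ by \eqref{savare}. So both terms are $\lesssim\Ee\|e\|$.

The interpolant $(\zeta z)_I$ vanishes on the elements that meet $S$. Hence \eqref{erreq} with $w=u_h$, together with Lemma \ref{lem:boundary}, gives $\Res(u_h;(\zeta z)_I)=0$. By \eqref{vol2},
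\[
|a(e,\zeta z)|\lesssim\sum_K\eta_KA_K(\zeta z).
\]
It remains to bound this sum by $\ell_h\Ee\|e\|$.

\emph{Splitting of $z$.} Write $z=z'+z''$, where $z'$ is the Newtonian potential of $\psi$. Then $\|z'\|_{2,\Omega}\lesssim\|e\|$ and $z''$ is harmonic in $\Omega$. By \eqref{strip} and \eqref{savare}, $|z''|_{1,S_t}\lesssim t^{1/2}\|e\|$. Let $D_j=\{x\in\Omega:t_j/2\le\rho(x)\le3t_j\}$. Interior estimates for harmonic functions, on balls of radius $t_j/8$, give
\begin{equation}\label{harm}
|z''|_{i,D_j}\lesssim t_j^{1-i}|z''|_{1,S_{4t_j}}\lesssim t_j^{3/2-i}\|e\|,\qquad i=2,3 .
\end{equation}
We sort the elements on which $\zeta\not\equiv0$ by $\rho_K=\inf_K\rho$. Class $0$ consists of those with $\rho_K<t_1$, and class $j\ge1$ of those with $t_j\le\rho_K<t_{j+1}$. Elements of class $j\ge0$ lie in $D_j$, and $\zeta=1$ on them if $j\ge1$. With $i=\min\{3,m+1\}$ we therefore have
\[
A_K(\zeta z)\lesssim h|z'|_{2,K}+
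\begin{cases}
h|z''|_{2,K}+|z|_{1,K}+h^{-1}\|z\|_{0,K}&\text{in class }0,\\
h^{i-1}|z''|_{i,K}&\text{in class }j\ge1 .
\end{cases}
\]
By \eqref{eta}, the terms with $z'$ contribute $\lesssim\Ee\|e\|$ to the sum. By \eqref{eta}, \eqref{harm} and \eqref{savare}, the other terms of class $0$ contribute $\lesssim h^{-1/2}\Ee\cdot h^{1/2}\|e\|$. By \eqref{eta} again, what is left is $\lesssim\Ee\,\Sigma$, where
\[
\Sigma=h^{i-2}\sum_{j\ge1}t_j^{1/2}|z''|_{i,D_j}.
\]

If $m\ge2$, then $i=3$, and \eqref{harm} gives $\Sigma\lesssim\|e\|\sum_jh/t_j\lesssim\|e\|$.

If $m=1$, then $i=2$. Only indices with $t_j\lesssim1$ occur, and the $D_j$ have bounded overlap. Hence
\[
\Sigma\lesssim\Big(\sum_{t_j\lesssim1}t_j^{2\lambda-3}\Big)^{1/2}\|\rho^{2-\lambda}D^2z''\|_{0,\Omega}\lesssim\ell_h\|\rho^{2-\lambda}D^2z''\|_{0,\Omega}.
\]
The last norm is $\lesssim\|z''\|_{\lambda,\Omega}$. This is trivial for $\lambda=2$. For $\lambda<2$, on a Whitney ball $B$ of radius $r\simeq\rho$, harmonicity gives
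\[
|z''|_{2,B}\lesssim r^{-1}\inf_{c\in\R^d}\|\nabla z''-c\|_{0,2B}\lesssim r^{\lambda-2}|\nabla z''|_{\lambda-1,2B},
\]
with the Slobodeckij seminorm on the right, and we sum the squares over a Whitney cover. Finally, $\|z''\|_{\lambda,\Omega}\lesssim\|e\|$ by \eqref{shift}. This proves \eqref{L2}.
\end{proof}

\begin{corollary}\label{cor:rates}
Let the geometric hypotheses of Theorem \ref{thm:energy} hold, for instance with $\delta\le Mh$ and the patches of Corollary \ref{cor:anyM}. Let $k=m$ and $\Oh\subset\Omega$. Then
\begin{align}
\tn{u-u_h}&\lesssim h^m\|u\|_{m+1,\Omega},\label{r1}\\
\|u-u_h\|_{0,\Oh}&\lesssim\ell_hh^{m+1}\min\big\{\|u\|_{W^{m+1,\infty}(\Omega)},\ \|u\|_{B^{m+3/2}_{2,1}(\Omega)}\big\},\label{r2}\\
\|u-u_h\|_{0,\Oh}&\lesssim\ell_hh^{r-1/2}\|u\|_{r,\Omega},\qquad2\le r<m+3/2 .\label{r3}
\end{align}
The bounds \eqref{r1} and \eqref{r2} also hold for $k=\lfloor m/2\rfloor$ if $\delta\lesssim h^2$, which is the setting of \cite{BPP19}.
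\end{corollary}

\begin{proof}
Here $G=0$. The two theorems and \eqref{bracket} give \eqref{r1} and \eqref{r2} with $s=m+1$, and \eqref{r3} for $r=2$ with $s=2$. The map $u\mapsto u-u_h$ is linear, so real interpolation between $H^2$ and $B^{m+3/2}_{2,1}$ gives \eqref{r3} for the other $r$. In the last case $k<m$, so $G=\delta^{k+1}[u]_{k+1}\lesssim h^{m+1}\|u\|_{m+1,\Omega}$.
\end{proof}

\begin{remark}
From \eqref{local}, \eqref{trace} and \eqref{gradF} we also get
\[
\|u-u_h\|_{0,\Gh}+h\|\nabla u-\nabla\Pn u_h\|_{0,\Gh}\lesssim\Ee .
\]
So, for smooth $u$, the trace and the flux converge at the optimal orders $m+1$ and $m$. No logarithm appears here, for any $m$ and any Lipschitz domain.
\end{remark}

\begin{remark}
The proofs of the two theorems use $\Nn$ only through its locality and the bound in \eqref{coer}, and coercivity can be replaced by an inf-sup condition in the norm $\tn\cdot$. They therefore cover penalty coefficients that vary from face to face between fixed bounds. They also cover the penalty-free SBM, where $\Nn v=-\dn v$, under the assumptions for which \cite{CLS} proves the inf-sup condition.
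\end{remark}

\begin{remark}
We do not know whether the factor $|\log h|^{1/2}$ is needed when $m=1$ and \eqref{shift} holds only with $\lambda=3/2$. We have made no attempt to optimize $L$, and non quasi uniform meshes are not covered.
\end{remark}

\section{Analytical test cases}\label{sec:tests}

We close with three examples. The first shows that Corollary \ref{cor:anyM} cannot hold for the elementwise correction with constants that depend only on the Lipschitz character of $\Omega$. The other two bound from below the error of any method that sees only $g$ and $f|_{\Oh}$.

\begin{proposition}[Test 1]
Let $d=2$, $m=k=1$, $\hat k=0$ and $\omega_F=K_F$. There are constants $M,\gamma_1,n_1$ with the following property. For all $\gamma\ge\gamma_1$ and $n\ge n_1$ there is a polygon $\Omega\supset\Oh=(0,1)^2$ such that \eqref{method} is singular on a uniform triangulation with $h=\sqrt2/n$. Here $x^\star-x$ is parallel to $\nu$, $\delta\le Mh$, and the Lipschitz character of $\Omega$ is bounded independently of $n$ and $\gamma$.
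\end{proposition}

\begin{proof}
Let $l=1/n$, and cut each square of side $l$ along its diagonal of slope $-1$. Then $V_h$ consists of the continuous piecewise linear functions. One triangle has vertices $P_1=(l,0)$, $P_2=(0,0)$, $P_3=(0,l)$. Let $\beta$ be the hat function of height $1$ supported in $[5/6,1]$. Define $b$ on $\Gh$ by $b(x)=\beta(x_1/l)$ on the edge $P_2P_1$, and $b=0$ elsewhere. For $t>0$, let $\Omega$ be the polygon bounded by the points $x^\star=x+t\,l\,b(x)\nu$, $x\in\Gh$. Then
\[
\Cc_1v=t\,\big(v(P_2)-v(P_3)\big)\,b .
\]
Let $w\in V_h$ solve $\Bh(w,v)=-\langle b,\Nn v\rangle$ for all $v\in V_h$. It does not depend on $t$, and
\[
\Ah(w,v)=-\big[1-t\,(w(P_3)-w(P_2))\big]\langle b,\Nn v\rangle .
\]
It suffices to prove $w(P_3)-w(P_2)\ge c_1$ for an absolute constant $c_1>0$. Indeed, $t=1/(w(P_3)-w(P_2))\le1/c_1$ then has all the required properties.

Let $y\in V_h$ vanish at the interior vertices and have as its trace the $L^2(\Gh)$ projection of $b$ onto $V_h|_{\Gh}$. The boundary mass matrix is the circulant matrix $\frac l6(1,4,1)$. Put $q=2-\sqrt3$. For $j=0,1,2$, the entries of the inverse at distance $j$ from the diagonal are $\sqrt3\,l^{-1}((-q)^j+o(1))$ as $n\to\infty$. The only nonzero loads are $l\int\beta(\xi)\xi\,d\xi$ at $P_1$ and $l\int\beta(\xi)(1-\xi)\,d\xi$ at $P_2$. Hence
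\[
\lim_{n\to\infty}\big(y(P_3)-y(P_2)\big)=\sqrt3\,(1+q)\int_{5/6}^1\beta(\xi)\big((1+q)\xi-1\big)\,d\xi=:2c_1 .
\]
This is positive because $5(1+q)>6$.

We have $\|y\|_{0,\Gh}\le\|b\|_{0,\Gh}\le h^{1/2}$, so $|y|_{1,\Oh}\le C$ by \eqref{dofs}. Since $\langle b-y,v\rangle=0$, the penalty terms cancel in
\[
\Bh(w-y,v)=\langle y-b,\dn v\rangle-a(y,v)+\langle\dn y,v\rangle\le C\tn v ,
\]
and $C$ is independent of $\gamma$ and $n$. Lemma \ref{lem:nitsche} gives $\gamma h^{-1}\|w-y\|_{0,\Gh}^2\le C$. Thus $|w-y|\le C\gamma^{-1/2}$ at the boundary vertices, and the claim follows for large $\gamma$ and $n$.
\end{proof}

\begin{proposition}[Tests 2 and 3]\label{prop:lower}
Let $\Omega$ be the unit disc, $0<t\le1/4$, and $B(0,1-2t)\subset\Oh\subset B(0,1-t)$. Let $u_h$ be produced by any method, linear or not, that depends on \eqref{pb} only through $g$ and $f|_{\Oh}$. Then, for every real $r\ge2$,
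\[
\sup_u\frac{|u-u_h|_{1,\Oh}}{\|u\|_{m+1,\Omega}}\gtrsim t^m,\qquad
\sup_u\frac{\|u-u_h\|_{0,\Oh}}{\|u\|_{r,\Omega}}\gtrsim t^{r-1/2},
\]
where $u$ ranges over the nonzero functions in $C^\infty(\overline\Omega)$.
\end{proposition}

\begin{proof}
Fix a smooth function $\chi$ that equals $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$. Set
\[
U_n(x)=\chi\big((1-|x|)/t\big)\operatorname{Re}(x_1+ix_2)^n .
\]
Both $U_n$ and $-U_n$ have $g=0$ and $f|_{\Oh}=0$, so they produce the same $u_h$. In any seminorm on $\Oh$, the error for one of them is at least the seminorm of $U_n$. For $n=0$ and for $n=\lceil1/t\rceil$, direct differentiation gives $\|U_n\|_{j,\Omega}\lesssim t^{1/2-j}$ for all integers $j\ge1$. By interpolation the same holds for all real $j\ge1$. For $n=\lceil1/t\rceil$ we have $|U_n|_{1,\Oh}^2\ge\pi n(1-2t)^{2n}\gtrsim t^{-1}$, which proves the first bound. For $n=0$ we have $\|U_0\|_{0,\Oh}\gtrsim1$, which proves the second.
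\end{proof}

The first bound shows that \eqref{r1} fails in general unless the gap is $O(h)$. So Corollary \ref{cor:anyM} covers the whole possible range. For the second, take $\Oh$ to be the union of the squares of side $t/2$ of a Cartesian grid that lie in $B(0,1-t)$. Then $\delta\simeq h\simeq t$, and the exponent in \eqref{r3} cannot be improved for any $r$. In particular, the bound $h^{m+1/2}\|u\|_{m+1,\Omega}$ is sharp, and no Sobolev norm of order less than $m+3/2$ can replace the Besov norm in \eqref{r2}.

\end{document}
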